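\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bA}{\mathbb A}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\LHilb}{LogHilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Perf}{Perf}
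\DeclareMathOperator{\LPerf}{LogPerf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\begin{document}
\title[Logarithmic Hilbert schemes of points]{McKay correspondence and universality for logarithmic Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Logarithmic Hilbert schemes are usually built from expansions of the target. For zero-dimensional subschemes, the m-type topologies of Hu and Schimpf make expansions unnecessary: it is enough to replace closed immersions by monomorphisms in Grothendieck's definition. For every separated log smooth morphism of finite type in characteristic zero, we represent this functor, up to log modification, by a Deligne--Mumford stack that is locally the Hilbert scheme of a smooth family. We then prove two structure theorems for log smooth surfaces, allowing boundary, toric singularities and non-smoothable degenerate fibers. The first is a derived McKay correspondence over an arbitrary base of finite type. The second evaluates all tautological integrals: they are the classical universal polynomials, applied to logarithmic Chern numbers.
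\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
Two theorems govern much of the geometry of the Hilbert scheme of points on a smooth surface $X$. Its derived category is that of $[X^n/\fS_n]$, by Bridgeland--King--Reid and Haiman \cite{BKR,Hai}. Its tautological integrals are universal polynomials in Chern numbers, by Ellingsrud--G\"ottsche--Lehn \cite{EGL}. When $X$ degenerates or acquires a boundary, the Hilbert scheme is replaced by a space of subschemes of varying log modifications of $X$ \cite{KH,LW,MR}. In general that space is itself canonical only up to log modification.

Hu and Schimpf \cite{HS} introduced the m-type topologies, in which log modifications are covers, as a home for moduli problems of this kind; see also \cite{DHKMS}. We use their framework to prove both theorems for log smooth surfaces.

\subsection{The Hilbert functor}
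Let $k$ be an algebraically closed field of characteristic zero and $S$ an fs log scheme of finite type over $k$. Let $X\to S$ be separated, of finite type and log smooth, with log tangent bundle $T^{\log}_X$ of constant rank $d$. We do not assume that $X\to S$ is exact or vertical. Write $X^n$ for the $n$-th fs fiber power over $S$, where $n\geq1$.

\begin{definition}\label{def:hilb}
For an fs log scheme $T$ over $S$, let $\LHilb^n(T)$ be the set of isomorphism classes of monomorphisms $Z\to X_T$ of fs log schemes such that $Z\to T$ is strict and finite locally free of degree $n$.
\end{definition}

After a log modification of $T$, such a $Z$ becomes a closed subscheme of an expansion (Proposition \ref{prop:expansions}). The models of this functor come from models of $X^n$.

\begin{definition}\label{def:admissible}
An $\fS_n$-equivariant log modification $Y\to X^n$ is \emph{admissible} if for all $i\neq j$ the equalizer $D_{ij}\to Y$ of the projections $x_i,x_j\colon Y\to X$ is a strict closed immersion.
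\end{definition}

Let $Z\in\LHilb^n(T)$ and let $t$ be a geometric point of $T$. Enumerating the points of $Z_t$, each as often as its multiplicity, gives a morphism $t\to X^n$, which we call a \emph{list} of $Z_t$. Let $H_Y\subset\LHilb^n$ be the subfunctor of those $Z$ all of whose lists lift to $Y$.

\begin{theorema}\label{thm:A}
Every log modification of $X^n$ is dominated by an admissible one. For admissible $Y$, the following hold.
\begin{enumerate}
\item The inclusion $H_Y\subset\LHilb^n$ becomes an isomorphism after sheafification in any of the m-type topologies.
\item $H_Y$ is represented by a Deligne--Mumford stack with fs log structure, separated and of finite type over $S$. It is proper over $S$ if $X$ is.
\item If $d\leq 2$, then $H_Y\to S$ is log smooth of relative dimension $nd$.
\end{enumerate}
\end{theorema}

The proof gives more. Smooth locally, $H_Y$ and $[Y/\fS_n]$ are \emph{simultaneously} the Hilbert scheme and the stacky symmetric power of an ordinary smooth family (Proposition \ref{prop:local}). The next two theorems rest on this.

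\subsection{The McKay correspondence}
Let $d=2$. In Section \ref{sec:mckay} we define a logarithmic isospectral Hilbert scheme $I_Y$, with morphisms
\[
H_Y\xleftarrow{\ q\ }[I_Y/\fS_n]\xrightarrow{\ p\ }[Y/\fS_n].
\]

\begin{theorema}\label{thm:B}
For every admissible $Y$, the functor
\[
\Phi_Y=Rp_*q^*\colon D_{\mathrm{qc}}(H_Y)\longrightarrow D_{\mathrm{qc}}([Y/\fS_n])
\]
is an equivalence, and it identifies the perfect complexes on both sides. These equivalences commute with derived pullback along log blow-ups $Y'\to Y$ of $\fS_n$-invariant ideals.
\end{theorema}

Both sides may be singular, reducible and non-reduced. To remove the choice of $Y$, write $\LPerf(\mathcal X)$ for the colimit of the stable $\infty$-categories $\Perf(\mathcal X')$ over all log modifications $\mathcal X'\to\mathcal X$.

\begin{corollary}\label{cor:limit}
The category $\LPerf(\LHilb^n):=\LPerf(H_Y)$ is independent of $Y$, and
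\[
\LPerf(\LHilb^n)\simeq\LPerf([X^n/\fS_n]).
\]
\end{corollary}

\subsection{Universality of tautological integrals}
Now let $S$ be $\Spec k$ with trivial log structure or the standard log point, and let $X\to S$ be projective and saturated with $d=2$. This covers toroidal pairs and special fibers of semistable degenerations, as well as d-semistable surfaces that have no smoothing. A vector bundle $E$ on $X$ gives a bundle $E^{[n]}$ on $H_Y$ with fiber $H^0(Z,E|_Z)$ at $Z$. Put $K=-c_1(T^{\log}_X)$.

\begin{theorema}\label{thm:C}
Fix $n,r\geq1$ and a polynomial $P$ in the Chern classes of two bundles. There is a polynomial $\widetilde P$ such that for all $X$ as above, all $E$ of rank $r$ and all admissible $Y$,
\[
\int_{H_Y}P\bigl(T^{\log}_{H_Y},E^{[n]}\bigr)
=\widetilde P\bigl(K^2,\ c_2(T_X^{\log}),\ K\cdot c_1(E),\ c_1(E)^2,\ c_2(E)\bigr).
\]
\end{theorema}

Smooth projective surfaces with trivial log structure are included. Their Chern numbers are Zariski dense (omit $c_2(E)$ if $r=1$), so $\widetilde P$ is the polynomial of \cite{EGL}. Thus the boundary and the double locus contribute no correction terms, and every classical evaluation of these integrals carries over. For instance, Lehn's formula \cite{Leh}, proved in \cite{MOP,Voi}, gives the following.

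\begin{corollary}
Let $L$ be a line bundle on $X$ and $\chi=(K^2+c_2(T_X^{\log}))/12$. Then
\[
\sum_{n\geq0}z^n\int_{\LHilb^n}s_{2n}(L^{[n]})=\frac{(1-w)^a(1-2w)^b}{(1-6w+6w^2)^c},
\qquad z=\frac{w(1-w)(1-2w)^4}{(1-6w+6w^2)^3},
\]
where $a=LK-2K^2$, $b=(L-K)^2+3\chi$ and $c=\frac12L(L-K)+\chi$. Each integral may be computed on any model $H_Y$, and the term $n=0$ is $1$.
\end{corollary}

Here $\chi$ need not be an integer. A toric surface with its full boundary has the same series as an abelian surface, as a function of $L^2$.

\subsection{Earlier work and scope}
Hilbert schemes on expansions are due to Li--Wu \cite{LW} for a smooth divisor or double locus; see also \cite{GHH}. They were developed for normal crossings by Maulik--Ranganathan \cite{MR} and Kennedy-Hunt \cite{KH}; see also \cite{KHR}. Shafi--Tschanz \cite{ST} study the resulting degenerations of Hilbert schemes of surfaces, Arena--Song \cite{AS} describe the case of pointed curves, and Mok \cite{Mok} constructs logarithmic configuration spaces. In the normal crossings setting, the properness and smoothness in Theorem \ref{thm:A} should therefore be regarded as known. Our contribution is the intrinsic construction with its local description, and Theorems \ref{thm:B} and \ref{thm:C}.

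The passage from log smooth to smooth morphisms is Olsson's \cite{Ols}. Proving universality by a decomposition along diagonals goes back to \cite{Li,Oko,Ren}, and our Proposition \ref{prop:natural} uses an algebraic form of the theory of natural bundles \cite{Ter}. Logarithmic Chern numbers also govern degree zero Donaldson--Thomas invariants of threefold pairs \cite{Guz,MR}.

Our method uses that $Z$ is strict over the base. It does not treat subschemes of positive dimension or sheaves of higher rank.

\subsection{Conventions}
Log structures and fiber products are fs. Words such as finite, proper and smooth refer to underlying schemes or stacks. A \emph{geometric point} of a log scheme carries the pulled-back log structure. A \emph{log modification} is an abstract log modification in the sense of \cite{HS}, that is, a universally surjective log \'etale monomorphism. By \cite{HS}, it is proper and surjective on the stalks of $\Mb^{\gp}$. Log blow-ups are taken along coherent, nowhere empty ideals. The symbols $\Hilb^n$ and $\Sym^n$ denote the ordinary relative Hilbert scheme and symmetric power.

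\section{Admissible modifications and expansions}
In this section we construct admissible modifications, prove part (1) of Theorem \ref{thm:A}, and compare Definition \ref{def:hilb} with the definition by expansions.

\subsection{Making morphisms strict}
We use three facts.
\begin{enumerate}
\item[(F1)] Let $A\to B$ be a morphism of algebraic stacks with fs log structures, with $A$ quasi-compact. There is a log blow-up $B'\to B$ with free log structure such that $A\times_BB'\to B'$ is integral, and hence exact. This is the global integralization theorem of \cite{HS}.
\item[(F2)] An exact morphism that is surjective on the stalks of $\Mb^{\gp}$ is strict. Indeed, an exact map of sharp monoids is injective on groups, and is an isomorphism once it is bijective on groups. In particular, an exact log modification is an isomorphism.
\item[(F3)] Let $A'\to A$ be a log modification and $T\to A$ a morphism. The geometric points of $T$ that lift to $A'$ form an open subset, and this open subset lifts. Indeed, $\mathcal Log_{A'}\to\mathcal Log_A$ is an \'etale monomorphism of Olsson's stacks of fs log structures \cite[Theorem 4.6]{Ols}, hence an open immersion.
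\end{enumerate}
We also note that a strict finite monomorphism is a closed immersion, since its underlying morphism is a finite monomorphism of schemes.

\begin{lemma}\label{lem:descend}
Let $A\to B$ be strict with $A$ quasi-compact, and let $A'\to A$ be a log modification. Then $A'\to A$ becomes an isomorphism after base change along a log blow-up of $B$.
\end{lemma}
\begin{proof}
By (F1) we may assume that $A'\to B$ is exact. As $A\to B$ is strict, $A'\to A$ is then exact, and (F2) applies.
\end{proof}

\begin{lemma}\label{lem:admissible}
Every log modification of $X^n$ is dominated by an admissible log blow-up of an $\fS_n$-invariant ideal. An equivariant log modification that dominates an admissible one is admissible.
\end{lemma}
\begin{proof}
Strict closed immersions are stable under base change, which gives the second claim.

The diagonal $X\to X^2$ is a finite monomorphism that is surjective on $\Mb^{\gp}$, and these properties survive fs base change. By (F1) and (F2), it becomes a strict closed immersion over the log blow-up of some ideal $\mathcal I$ on $X^2$. By Lemma \ref{lem:descend}, the given modification is dominated by the log blow-up of some ideal $\mathcal J$ on $X^n$. Blow up the product of the $\fS_n$-translates of $\mathcal J$ and the pullbacks of $\mathcal I$ along all projections $(x_i,x_j)$ with $i\neq j$.
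\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Let $Z\in\LHilb^n(T)$ with $T$ quasi-compact. Apply Lemma \ref{lem:descend} to the strict morphism $Z^n_T\to T$ and the pullback of $Y\to X^n$ to $Z^n_T$. After a log blow-up of $T$, the map $Z^n_T\to X^n$ lifts to $Y$, and so does every list. Thus the monomorphism $H_Y\to\LHilb^n$ is locally surjective in the m-open topology, and hence in the finer ones.
\end{proof}

\subsection{Comparison with expansions}
Let $X'\to X_T$ be a log modification. A strict closed subscheme of $X'$ that is strict and finite locally free of degree $n$ over $T$ defines an element of $\LHilb^n(T)$. The converse holds locally.

\begin{proposition}\label{prop:expansions}
Let $Z\in\LHilb^n(T)$ with $T$ quasi-compact. After a log modification of $T$, there is a log modification $X'\to X_T$, integral over $T$, such that $Z$ lifts to a strict closed subscheme of $X'$. It lies in the locus where $X'\to T$ is strict.
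\end{proposition}
\begin{proof}
The monomorphism $Z\to X_T$ is finite, and it is surjective on $\Mb$ because $Z\to T$ is strict. As in Lemma \ref{lem:admissible}, it becomes a strict closed immersion $Z'\to X'$ over some log blow-up $X'\to X_T$. By Lemma \ref{lem:descend}, $Z'=Z$ after a log blow-up of $T$. A further one makes $X'\to T$ integral, by (F1). The last claim follows because $Z$ is strict over both $X'$ and $T$.
\end{proof}

\section{Representability and local structure}
In this section we finish the proof of Theorem \ref{thm:A}. Fix an admissible $Y$ and write $H=H_Y$. Monomorphisms have no automorphisms, so descent shows that $H$ is a sheaf for the strict \'etale topology.

\subsection{Construction of charts}\label{sec:charts}
Let $y$ be a geometric point of $Y$. Index the distinct morphisms among $x_1,\dots,x_n\colon y\to X$ by $a=1,\dots,\ell$. Write $a(i)$ for the index of $x_i$, let $\lambda_a$ be the number of $i$ with $a(i)=a$, and put $\fS_\lambda=\prod_a\fS_{\lambda_a}$. Let $Q$, $R_a$ and $R$ be the characteristic monoids of $S$, $X$ and $Y$ at the corresponding points. We have maps $Q\to R_a\to R$.

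Choose an affine strict \'etale neighborhood $S'\to S$ on which $Q$ extends to a chart. Write $\cA_Q=[\Spec k[Q]/\Spec k[Q^{\gp}]]$, and put $\cA(N)=S'\times_{\cA_Q}\cA_N$ for a sharp fs monoid $N$ under $Q$. This stack is log \'etale over $S'$ and has affine diagonal. By \cite[Proposition 5.17]{Ols}, an $S'$-morphism $T\to\cA(N)$ is a homomorphism $N\to\Gamma(T,\Mb_T)$ under $Q$. Since $N$ is finitely presented, we obtain:
\begin{enumerate}
\item[(F4)] A morphism to $\cA(N)$ from a geometric point of $T$ extends to a strict \'etale neighborhood. Two morphisms $T\to\cA(N)$ that agree at a geometric point agree near it.
\end{enumerate}

For each $a$, choose an affine strict \'etale neighborhood $X_a\to X_{S'}$ of the $a$-th point on which $R_a$ extends to a chart under $Q$. Then $X_a\to\cA(R_a)$ is strict and log smooth, hence smooth. Set
\[
\cA=\cA(R),\qquad U_a=X_a\times_{\cA(R_a)}\cA,\qquad W=U_{a(1)}\times_\cA\dots\times_\cA U_{a(n)}.
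\]
Each $U_a\to\cA$ is strict, affine and smooth of relative dimension $d$. Finally, let $\Pi$ be the product of the $X_{a(i)}$ over $S'$, and put $Y_1=Y\times_{X^n}\Pi$. The point $y$ lifts to $\fS_\lambda$-fixed points of $W$ and $Y_1$.

\begin{lemma}\label{lem:W}
The point $y$ has an $\fS_\lambda$-invariant open neighborhood $W^\circ$ in $Y_1$ which is, over $\Pi$, also an open substack of $W$, and which has the following property:
\begin{enumerate}
\item[$(*)$] the pullback of $D_{ij}$ to $W^\circ$ is empty if $a(i)\neq a(j)$, and is the locus where the $i$-th and $j$-th projections to $U_{a(i)}$ agree if $a(i)=a(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The images of the $R_a^{\gp}$ generate $R^{\gp}$, since $Y\to X^n$ is a log modification. Hence $W\to\Pi$ is a log \'etale monomorphism, as is $Y_1\to\Pi$. By (F4), some strict \'etale neighborhood $Y_2\to Y_1$ of $y$ has a strict morphism to $W$ over $\Pi$. This morphism is log \'etale, hence \'etale. Since
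\[
Y_2\times_WY_2=Y_2\times_\Pi Y_2=Y_2\times_{Y_1}Y_2,
\]
the open images of $Y_2$ in $W$ and in $Y_1$ coincide.

If $a(i)\neq a(j)$, then $D_{ij}$ is closed and misses $y$, and we remove it. If $a(i)=a(j)$, then on the pullback of $D_{ij}$ we have two lifts to $X_{a(i)}$ of the same morphism to $X$. They agree on an open and closed subscheme containing $y$, and we remove its complement in that pullback. It remains to intersect the $\fS_\lambda$-translates of the resulting open set.
\end{proof}

Let $C$ be the open substack of the fiber product over $\cA$ of the $\Hilb^{\lambda_a}(U_a/\cA)$ on which the associated cycle lies in the image of $W^\circ$. Give it the log structure pulled back from $\cA$. A morphism $T\to C$ consists of a morphism $\rho\colon T\to\cA$ and closed subschemes $Z_a\subset U_a\times_\cA T$, locally free of degree $\lambda_a$, subject to this open condition.

\begin{proposition}\label{prop:chart}
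Sending $(\rho,(Z_a))$ to $Z=\coprod_aZ_a\to X_T$ defines a morphism $C\to H$ that is representable, strict and \'etale. As $y$ varies, these morphisms cover $H$.
\end{proposition}
\begin{proof}
To see that $Z\to X_T$ is a monomorphism, we may change the base and consider two sections of $Z\to T$ with the same image in $X$. By $(*)$, they agree at every geometric point. Locally they are therefore sections of the same $Z_a$. They give the same morphism to $X_a$, because $X_a\to X$ is strict \'etale, and so they are equal. The lists of $Z$ lift to $Y$ through $W^\circ$. Thus $C\to H$ is defined.

Now let $Z\in H(T)$. Consider the following data: a lift of $T\to S$ to $S'$, a decomposition $Z=\coprod Z_a$ with $\deg Z_a=\lambda_a$, and lifts $Z_a\to X_a$ over $S'$. The Weil restriction of an \'etale morphism along a finite locally free one is \'etale. These data are therefore parametrized by a strict \'etale $T_1\to T$. The fiber product $T\times_HC$ parametrizes in addition a compatible $\rho$ satisfying the open condition. Indeed, $Z_a\to U_a\times_\cA T$ is then a strict finite monomorphism, hence a closed immersion. Such a $\rho$ is unique, because the $R_a^{\gp}$ generate $R^{\gp}$.

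At a geometric point $t$ of $T_1$, the lists compatible with the decomposition give an $\fS_\lambda$-orbit of morphisms $t\to Y_1$. Let $G$ be the set of $t$ for which this orbit lies in $W^\circ$. As $W^\circ\subset Y_1$ is strict open, every morphism $T'\to T_1$ that lifts to $C$ has image in $G$.

Conversely, let $t\in G$. By (F4), the composite $t\to W^\circ\to\cA$ extends to a morphism $\rho$ on a strict \'etale neighborhood. The two resulting morphisms $Z_a\to\cA(R_a)$ agree at all points over $t$. Since $Z_a$ is finite over the base, they agree over a smaller neighborhood. A neighborhood of $t$ thus lifts to $C$. So $G$ is open, and by uniqueness the local lifts glue to an isomorphism $G\cong T\times_HC$.

Finally, let $t$ be a geometric point of $T$. A list $t\to Y$ factors through a geometric point $y$ of $Y$. Since $D_{ij}\to Y$ is strict, $x_i=x_j$ holds on $t$ if and only if it holds on $y$. Hence $Z_t$ has exactly $\ell$ points, of multiplicities $\lambda_a$, and $t$ lifts to the chart built from $y$.
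\end{proof}

\subsection{The space of orderings}
Let $Z\to T$ be finite locally free of degree $n$. The norm defines a section $T\to\Sym^n(Z/T)$, given on functions by $f^{\otimes n}\mapsto\operatorname{Nm}(f)$. Put
\[
\Ord(Z/T)=Z^n_T\times_{\Sym^n(Z/T)}T,
\]
with the log structure pulled back from $T$. It is finite and surjective over $T$, and it commutes with base change. Its geometric points are the enumerations of the fibers with multiplicities. For the universal subscheme over $\Hilb^n(U/B)$ we get a closed subspace
\[
O(U/B)\subset\Hilb^n(U/B)\times_{\Sym^n(U/B)}U^n_B
\]
with full support.

Applied to the universal family over $H$, the construction gives a strict finite surjection $O\to H$. By (F3), the natural map $O\to X^n$ lifts to an equivariant morphism $O\to Y$.

\begin{proposition}\label{prop:local}
In the setting of Section \ref{sec:charts}, let $B\to\cA$ be a smooth morphism from an affine scheme, and put $U=\coprod_aU_a\times_\cA B$. There is an open subset $V\subset\Sym^n(U/B)$ and a diagram
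\[
\begin{tikzcd}
\Hilb^n(U/B)|_V\arrow[d]&{[O(U/B)|_V/\fS_n]}\arrow[l]\arrow[r]\arrow[d]&{[U^n_B|_V/\fS_n]}\arrow[d]\\
H&{[O/\fS_n]}\arrow[l]\arrow[r]&{[Y/\fS_n]}
\end{tikzcd}
\]
in which both squares are cartesian and the vertical maps are strict and smooth. As $y$ and $B$ vary, the vertical maps are jointly surjective. In particular, $O\to Y$ is representable, strict and proper.
\end{proposition}
\begin{proof}
Let $O_\lambda$ be the fiber product over $C$ of the $\Ord(Z_a/C)$. Then $O\times_HC$ is induced from $O_\lambda$ along $\fS_\lambda\subset\fS_n$.

We claim that $O_\lambda\to O\times_YW^\circ$ is an isomorphism. Both sides are representable and strict \'etale over $O$, so it suffices to compare their fibers over a geometric point $(Z_t;z_1,\dots,z_n)$. A point of the right-hand fiber is a lift of the list to $W^\circ$. By $(*)$, if $z_i=z_j$, then $a(i)=a(j)$ and the two lifts to $X_{a(i)}$ agree. So the lift defines a decomposition $Z_t=\coprod Z_a$ and maps $(Z_a)_{\mathrm{red}}\to X_a$. These maps extend uniquely to lifts of $Z_a\to X$. This is exactly a point of the left-hand fiber, which proves the claim.

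We obtain two cartesian squares with top row
\[
C\longleftarrow[O_\lambda/\fS_\lambda]\longrightarrow[W^\circ/\fS_\lambda].
\]
Pull this row back along $B\to\cA$, and let $V$ be the image of $W^\circ\times_\cA B$ in $\Sym^n(U/B)$. The last assertion follows from the properness of the Hilbert--Chow morphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
It remains to prove (2) and (3). The algebraic stack $C$ has a finite cover by the algebraic space $O_\lambda$. Its stabilizers are therefore finite, so it is Deligne--Mumford. By Proposition \ref{prop:chart}, the sheaf $H$ has a representable strict \'etale cover by an fs log scheme $C'$. It is thus represented by the quotient stack of the strict \'etale groupoid $C'\times_HC'\rightrightarrows C'$, with the descended log structure. This stack is locally of finite type over $S$.

The algebraic space $O$ is proper over $Y$. Hence it is separated and of finite type over $S$, and it is proper over $S$ if $X$ is. Since $O\to H$ is surjective, $H$ is quasi-compact. The pullback of the diagonal of $H$ along the finite surjection $O\times O\to H\times H$ (products of underlying stacks over $S$) is $O\times_HO\to O\times O$, which is finite. So the diagonal is proper and $H$ is separated. If $O$ is proper over $S$, then so is $H$.

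If $d\leq2$, then $C\to\cA$ is strict and smooth of relative dimension $nd$ by Fogarty's theorem \cite{Fog}. Since $\cA\to S$ is log \'etale, this proves (3). \qed

\begin{example}
Let $X=\bA^1$ with its toric log structure and $n=2$. The blow-up $Y$ of $\bA^2$ at the origin is admissible, and $D_{12}$ is the proper transform of the diagonal. The involution fixes two points of the exceptional curve, namely $x_2/x_1=\pm1$. Only the first lies on $D_{12}$. The second represents two distinct points, and gives a point of $H_Y$ with stabilizer $\mu_2$. Thus $H_Y$ removes the stabilizers of $[Y/\fS_n]$ that come from collisions and keeps the others.
\end{example}

\section{The McKay correspondence}\label{sec:mckay}
From now on $d=2$. We recall the classical results in the relative form that we need, and then prove Theorem \ref{thm:B}.

\subsection{The isospectral Hilbert scheme}
Let $U'\to U$ be an \'etale morphism of separated $B$-schemes. Consider the open subset of $\Sym^n(U'/B)$ of cycles whose geometric support injects into $U$. There the map to $\Sym^n(U/B)$ is \'etale, and $U'^n_B$, $\Hilb^n(U'/B)$ and $O(U'/B)$ are the pullbacks of their counterparts for $U$; see for example \cite{Ryd}. For a smooth surface $U/B$, apply this to \'etale coordinates near the points of a cycle, translated to have distinct centers. We find:
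\begin{enumerate}
\item[(F5)] \'Etale locally on $\Sym^n(U/B)$, these three spaces are pulled back from those of $\bA^2_k$ along an \'etale map to $\Sym^n(\bA^2_k)\times B$, and hence along a flat map to $\Sym^n(\bA^2_k)$.
\end{enumerate}

Let $I(U/B)\subset O(U/B)$ and $I=I_Y\subset O$ be the schematic closures of the open loci where the $n$ points are distinct. Schematic closure commutes with flat pullback. So Proposition \ref{prop:local} and (F5) hold with $I$ in place of $O$. By (F5), the formation of $I(U/B)$ also commutes with every base change of $B$.

The scheme $I(\bA^2_k)$ is Haiman's isospectral Hilbert scheme. We use the following results about it.

\begin{theorem}[\cite{Hai,BKR}]\label{thm:classical}
The scheme $I(\bA^2_k)$ is Gorenstein and finite locally free of degree $n!$ over $\Hilb^n(\bA^2_k)$. Pullback to it followed by derived pushforward is an equivalence
\[
D^b_{\mathrm{coh}}(\Hilb^n(\bA^2_k))\simeq D^b_{\mathrm{coh}}([\bA^{2n}_k/\fS_n]).
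\]
\end{theorem}

These results are stated over $\mathbb C$. All the data are defined over $\mathbb Q$, and the statements pass to $\mathbb Q$ and then to $k$ by faithfully flat base change. It follows that $I\to H$ is finite locally free of degree $n!$, with invertible relative dualizing sheaf $\omega$.

\subsection{Proof of Theorem \ref{thm:B} and its corollary}
\begin{lemma}\label{lem:refine}
Let $Y'\to Y$ be the log blow-up of an invariant ideal. Then $H_{Y'}\to H_Y$ is a log modification, and
\[
I_{Y'}=I_Y\times_{H_Y}H_{Y'}=I_Y\times_YY'.
\]
Both fiber products are Tor-independent.
\end{lemma}
\begin{proof}
After shrinking $W^\circ$, the ideal is generated there by an ideal of $R$. Let $\cA'\to\cA$ be the log blow-up of the latter. By (F3), a morphism $T\to C$ defines a point of $H_{Y'}$ if and only if $\rho$ lifts to $\cA'$. So over this chart, $H_{Y'}$, $I_{Y'}$ and $Y'$ are the base changes of $H_Y$, $I_Y$ and $Y$ along $\cA'\to\cA$. On the chart, the last three spaces are strict and flat over $\cA$. This gives all the claims.
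\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By finite duality, $\Phi=\Phi_Y$ has the left adjoint
\[
\Psi(F)=q_*(\omega\otimes Lp^*F),
\]
where $q_*$ includes taking $\fS_n$-invariants. Both functors preserve direct sums.

Because both squares in Proposition \ref{prop:local} are cartesian, $\Phi$, $\Psi$ and the adjunction commute with pullback to the top row. It therefore suffices to show that the unit and counit are isomorphisms for a smooth family $U/B$. By (F5), we may further assume that the correspondence is pulled back from that of $\bA^2_k$ along a flat morphism $V\to\Sym^n(\bA^2_k)$ with $V$ affine. By Theorem \ref{thm:classical} and flat base change, the unit and counit are isomorphisms on pullbacks of perfect complexes. These generate both categories, since the base change is affine. Hence $\Phi$ is an equivalence.

Both stacks are Deligne--Mumford, of finite type over $k$ and have finite inertia. Their compact objects are thus the perfect complexes, and $\Phi$ identifies these. Compatibility with $Y'\to Y$ follows from Lemma \ref{lem:refine} and Tor-independent base change.
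\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
Fix $Y$, and let $Y'$ run through its log blow-ups of invariant ideals. By Lemma \ref{lem:admissible}, the $[Y'/\fS_n]$ are cofinal among the log modifications of $[X^n/\fS_n]$.

Let $H'\to H_Y$ be any log modification. Since $O\to Y$ is strict, Lemma \ref{lem:descend} gives a log blow-up of $Y$ over which $O\times_{H_Y}H'\to O$ becomes an isomorphism. Replacing its ideal by the product of its translates, we may take it to be one of the $Y'$. The map $O\times_YY'\to H_{Y'}$ is strict and surjective, so $H_{Y'}\to H_Y$ lifts to $H'$ by (F3). Thus the $H_{Y'}$ are cofinal as well, and we take the colimit of the equivalences $\Phi_{Y'}$. Any two admissible modifications have a common blow-up of this kind, which gives independence of $Y$.
\end{proof}

\begin{remark}
The morphisms $p$ and $q$ are strict, so the correspondence pulls back to the $N$-th root stacks of both sides. Replacing $\cA$ by its $N$-th root stack in the proof gives an equivalence between these. The McKay correspondence therefore also holds along the towers of roots and modifications used in \cite{DHKMS}.
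\end{remark}

\section{Universality}
In this section we prove Theorem \ref{thm:C}. The pushforward to $Y$ of a tautological bundle depends only on the local geometry of a smooth surface. We show that every sheaf with this property decomposes in K-theory into tensor bundles on diagonals.

\subsection{Natural sheaves}
Fix $r$. A \emph{family} is a smooth separated morphism of schemes $U\to B$ of relative dimension $2$, with $B$ of finite type over $k$, together with a vector bundle $E$ of rank $r$ on $U$. We write $U^n$ for $U^n_B$.

A \emph{morphism} of families is a commutative square for which $U'\to U\times_BB'$ is \'etale, together with an identification of $E'$ with the pullback of $E$. Its \emph{injective locus} is the open subset of $U'^n$ of geometric points $(u_i)$ such that $u_i=u_j$ whenever their images in $U$ agree.

\begin{definition}
A \emph{natural sheaf of degree $n$} consists of a coherent sheaf $F_U$ on $U^n$ for every family and, for every morphism of families, an isomorphism of $F_{U'}$ with the pullback of $F_U$ over the injective locus. These isomorphisms must be compatible with composition.
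\end{definition}

As in (F5), natural sheaves and their morphisms are \'etale locally flat pullbacks from $\bA^{2n}_k$. Hence kernels, cokernels, products with ideals of diagonals, and saturations along the union of the diagonals are again natural. In particular, natural sheaves form an abelian category.

Put $G=\mathrm{GL}_2\times\mathrm{GL}_r$. A partition $\pi$ of the set $\{1,\dots,n\}$ gives a diagonal $\iota_\pi\colon U^\pi\to U^n$. A representation $M$ of $G^\pi$ gives a vector bundle $M(T,E)$ on $U^\pi$, associated with the bundles $T_{U/B}$ and $E$ on the factors. The sheaves $\iota_{\pi*}M(T,E)$ are natural.

\begin{proposition}\label{prop:natural}
The sheaves $\iota_{\pi*}M(T,E)$ generate the Grothendieck group of natural sheaves of degree $n$.
\end{proposition}
\begin{proof}
Let $F$ be a natural sheaf. We first study it away from the diagonals. Let $u=(u_1,\dots,u_n)$ be disjoint sections of a family $U/B$. A \emph{frame} consists, for each $i$, of \'etale coordinates near $u_i$ that cut out $u_i$, and a trivialization of $E$ near $u_i$. Frames exist Zariski locally on $B$.

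Let $M$ be the fiber of $F$ at the $n$ origins of the disjoint union of $n$ copies of $\bA^2_k$, equipped with the trivial bundle. By naturality, a frame identifies $u^*F_U$ with $M\otimes\cO_B$. Linear changes of frame make $M$ an algebraic representation of $G^n$. Dividing all coordinates by $t$ acts on $M$ through a central cocharacter $\mu(t)$ of $G^n$.

Take two frames that induce the same bases of $u_i^*T_{U/B}$ and $u_i^*E$, and let $g\in\mathrm{GL}(M)(B)$ be the transition matrix between them. Form the deformation to the normal cone of the sections, with $E$ pulled back. It is a family over $B\times\bA^1$ with $n$ disjoint sections. Dividing the coordinates of our two frames by the parameter $t$ gives two frames of this family, which coincide at $t=0$. Their transition matrix equals $\mu(t)g\mu(t)^{-1}$ for $t\neq0$, and so
\[
\lim_{t\to0}\mu(t)\,g\,\mu(t)^{-1}=1.
\]
Thus $g$ preserves the decreasing filtration of $M$ by $\mu$-weights and acts trivially on its graded pieces. An arbitrary change of frame is such a change followed by a linear one. Now take for $B$ the complement of the diagonals itself, with its tautological sections. We conclude that, away from the diagonals, $F$ has a natural filtration with graded pieces $M_j(T,E)$, where the $M_j$ are the weight spaces of $M$.

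We finish by induction on $n$. Let $J$ be the product of the ideals of the pairwise diagonals. A natural sheaf supported on the diagonals is killed by a power of $J$. It therefore has a finite natural filtration in which each graded piece is killed by the ideal of one diagonal. Such a piece is the pushforward of a natural sheaf of degree $n-1$, so the induction hypothesis applies to it.

We may thus work modulo sheaves supported on the diagonals. Extend the above filtration to $F$ by saturation. This reduces us to the case where $F$ has no sections supported on the diagonals and is naturally isomorphic to some $M_j(T,E)$ away from them. For large $m$, the isomorphism extends uniquely to a map $J^mM_j(T,E)\to F$. It suffices to choose $m$ on $\bA^{2n}_k$, and the extension is natural by uniqueness. This map and the inclusion $J^mM_j(T,E)\subset M_j(T,E)$ have kernels and cokernels supported on the diagonals, which completes the proof.
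\end{proof}

\subsection{Natural sheaves on admissible modifications}
Let $E$ be a vector bundle of rank $r$ on $X$, and put $D_\pi=Y\times_{X^n}X^\pi$. It is a log modification of $X^\pi$. By $(*)$, it is also a strict, regularly embedded closed subscheme $\iota_\pi\colon D_\pi\to Y$. Its normal bundle is
\[
N_\pi\cong\bigoplus_{b\in\pi}\bigl(x_b^*T^{\log}_X\bigr)^{\oplus(|b|-1)},
\]
where $x_b\colon D_\pi\to X$ is the projection indexed by the block $b$. In the rest of the paper, $p$ and $q$ denote the morphisms $I\to Y$ and $I\to H$.

\begin{lemma}\label{lem:transfer}
There is an exact functor $F\mapsto F_Y$ from natural sheaves of degree $n$ to coherent sheaves on $Y$ with the following properties.
\begin{enumerate}
\item It sends $\iota_{\pi*}M(T,E)$ to $\iota_{\pi*}M(T_X^{\log},E)$.
\item Let $\mathcal V$ be a tensor product of exterior powers of the relative tangent bundle of the Hilbert scheme and of $E^{[n]}$. Then the sheaves $R^jp_*q^*\mathcal V$ on the $U^n$ form a natural sheaf. Its image is the corresponding sheaf $R^jp_*q^*\mathcal V$ on $Y$, formed with $T^{\log}_H$.
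\end{enumerate}
\end{lemma}
\begin{proof}
For a strict \'etale $T\to Y$, let $\cU_T$ be the sheaf on $T$-schemes that sends $T'$ to $\Hom_S(T',X)$, where $T'$ has the pulled-back log structure. It has sections $x_1,\dots,x_n$. A \emph{model} over $T$ is a smooth separated surface $U/T$ with a schematic \'etale map $U\to\cU_T$, together with lifts $u_i$ of the $x_i$ such that $u_i=u_j$ at every geometric point where $x_i=x_j$. Pulling back $E$ along $U\to X$ makes it a family. Its relative tangent bundle is the pullback of $T_X^{\log}$.

By (F4) and $(*)$, $\coprod_aU_a\times_\cA W^\circ$ is a model over $W^\circ$. The fiber product over $\cU_T$ of two models is again a model. By naturality, $u^*F_U$ is therefore canonically independent of the model, and these sheaves descend to a sheaf $F_Y$. In the notation of Proposition \ref{prop:local}, the pullback of $F_Y$ to the open subset $W^\circ\times_\cA B$ of $U^n$ is the restriction of $F_U$. This proves exactness, and (1) follows from the construction.

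The sheaves in (2) are natural by (F5) and flat base change. Over a model, $I\times_YT$ is canonically the pullback of $I(U/T)\to U^n$ along $u$, because subschemes lift uniquely along \'etale maps, as in Proposition \ref{prop:local}. This identification respects $E^{[n]}$. It also respects the tangent bundles, which on both sides classify deformations of $Z\to\cU_T$. We obtain a canonical base change map from the image of the natural sheaf to $R^jp_*q^*\mathcal V$. On each $W^\circ\times_\cA B$ it is an isomorphism, by flat base change.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
For the two bases under consideration, the stacks $\cA$ have pure dimension zero, and their log structure has rank at most one at each generic point. Hence $H$, $I$ and $Y$ have pure dimension $2n$, while $D_\pi$ and $X^\pi$ have pure dimension $2|\pi|$. A log modification is an isomorphism over the locus where the rank is at most one. So $[D_\pi]$ pushes forward to $[X^\pi]$, and in Lemma \ref{lem:refine}, $[H_{Y'}]$ pushes forward to $[H_Y]$.

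The bundles $T^{\log}_H$ and $E^{[n]}$ pull back along $H_{Y'}\to H_Y$, so the integral is independent of $Y$. By Lemma \ref{lem:admissible} we may take $Y$ projective. By (F1), applied to the identity of $[Y/\fS_n]$, we may also take its log structure to be free. Then $Y$ is smooth if $S$ is trivial, and is \'etale locally a monomial hypersurface if $S$ is the standard log point. In both cases $Y$ is a local complete intersection; let $T_Y$ be its virtual tangent bundle. The space $I$ is a projective scheme, because $q^*\det\cO^{[n]}$ is $p$-ample, as it is on the classical charts.

We may assume that $P$ is a monomial of degree $2n$. The $\gamma$-operations satisfy
\[
\ch\gamma^i(\mathcal V-\operatorname{rk}\mathcal V)=c_i(\mathcal V)+\text{terms of higher degree}.
\]
So there is a universal integer combination $\alpha$ of bundles as in Lemma \ref{lem:transfer}(2) such that $\ch\alpha$ equals $P$ plus terms of higher degree. By Proposition \ref{prop:natural} and Lemma \ref{lem:transfer}, there are virtual representations $M_\pi$ of $G^\pi$, depending only on $n$, $r$ and $P$, such that
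\begin{equation}\label{eq:K}
[Rp_*q^*\alpha]=\sum_\pi\iota_{\pi*}\bigl[M_\pi(T_X^{\log},E)\bigr]
\end{equation}
in the Grothendieck group of coherent sheaves on $Y$.

Apply the Riemann--Roch transformation $\tau$ of \cite[Theorem 18.3]{Ful} to \eqref{eq:K}. It commutes with proper pushforward, and $\tau(\cO_I)$ is $[I]$ plus cycles of smaller dimension. The left side therefore gives the zero-cycle $p_*(q^*P\cap[I])$. Each $D_\pi$ is a local complete intersection with virtual tangent bundle $T_Y|_{D_\pi}-N_\pi$, so $\tau(\cO_{D_\pi})=\td(T_Y)\td(N_\pi)^{-1}\cap[D_\pi]$. We obtain
\[
p_*(q^*P\cap[I])=\td(T_Y)\cap\sum_\pi\iota_{\pi*}\Bigl(\ch M_\pi(T^{\log}_X,E)\,\td(N_\pi)^{-1}\cap[D_\pi]\Bigr).
\]
The factor $\td(T_Y)$ is the only characteristic class here that is not logarithmic. Since the left side is a zero-cycle, capping with $\td(T_Y)^{-1}$ leaves it unchanged and removes this factor from the right side. Taking degrees, and using that $q$ is flat of degree $n!$, we find
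\[
\int_HP=\frac1{n!}\sum_\pi\int_{X^\pi}\ch M_\pi(T^{\log}_X,E)\,\td(N_\pi)^{-1}.
\]

Since $X\to S$ is saturated, the scheme underlying $X^\pi$ is the ordinary product. Each integrand is a universal polynomial in the Chern classes of $T_X^{\log}$ and $E$ on the factors. Each integral is therefore a universal polynomial in the integrals over $X$ of the monomials of degree two in these classes. These are the five numbers in the statement. \qed

\begin{thebibliography}{99}
\bibitem{AS} V. Arena and T. D. Song: \emph{Logarithmic Hilbert schemes of curves as weighted blow-ups and their integral Chow rings}. With an appendix by D. Ranganathan. arXiv:2605.17922.
\bibitem{BKR} T. Bridgeland, A. King and M. Reid: \emph{The McKay correspondence as an equivalence of derived categories}. J. Amer. Math. Soc. \textbf{14} (2001).
\bibitem{DHKMS} H. Dell, X. Hu, P. Kennedy-Hunt, K. Manali Rahul and M. Schimpf: \emph{Coherent sheaves in logarithmic geometry}. arXiv:2604.05053.
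\bibitem{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn: \emph{On the cobordism class of the Hilbert scheme of a surface}. J. Algebraic Geom. \textbf{10} (2001).
\bibitem{Fog} J. Fogarty: \emph{Algebraic families on an algebraic surface}. Amer. J. Math. \textbf{90} (1968).
\bibitem{Ful} W. Fulton: \emph{Intersection theory}. Second edition, Springer (1998).
\bibitem{GHH} M. Gulbrandsen, L. Halle and K. Hulek: \emph{A GIT construction of degenerations of Hilbert schemes of points}. Doc. Math. \textbf{24} (2019).
\bibitem{Guz} J. Guzman: \emph{Logarithmic cobordism and Donaldson--Thomas invariants}. Preprint (2025).
\bibitem{Hai} M. Haiman: \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}. J. Amer. Math. Soc. \textbf{14} (2001).
\bibitem{HS} X. Hu and M. Schimpf: \emph{Grothendieck topologies with logarithmic modifications}. Preprint (2025).
\bibitem{KH} P. Kennedy-Hunt: \emph{The logarithmic Quot space: foundations and tropicalisation}. Preprint (2023).
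\bibitem{KHR} P. Kennedy-Hunt and D. Ranganathan: \emph{Logarithmic Quot spaces, boundedness, and K-tropicalizations}. Preprint (2025).
\bibitem{Leh} M. Lehn: \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}. Invent. Math. \textbf{136} (1999).
\bibitem{Li} J. Li: \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}. Geom. Topol. \textbf{10} (2006).
\bibitem{LW} J. Li and B. Wu: \emph{Good degeneration of Quot-schemes and coherent systems}. Comm. Anal. Geom. \textbf{23} (2015).
\bibitem{MOP} A. Marian, D. Oprea and R. Pandharipande: \emph{The combinatorics of Lehn's conjecture}. J. Math. Soc. Japan \textbf{71} (2019).
\bibitem{MR} D. Maulik and D. Ranganathan: \emph{Logarithmic Donaldson--Thomas theory}. Forum Math. Pi \textbf{12} (2024).
\bibitem{Mok} S. C. Mok: \emph{Logarithmic Fulton--MacPherson configuration spaces}. Preprint (2025).
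\bibitem{Oko} A. Okounkov: \emph{Lectures on K-theoretic computations in enumerative geometry}. IAS/Park City Math. Ser. \textbf{24} (2017).
\bibitem{Ols} M. Olsson: \emph{Logarithmic geometry and algebraic stacks}. Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003).
\bibitem{Ren} J. V. Rennemo: \emph{Universal polynomials for tautological integrals on Hilbert schemes}. Geom. Topol. \textbf{21} (2017).
\bibitem{Ryd} D. Rydh: \emph{Families of cycles and the Chow scheme}. Ph.D. thesis, KTH Stockholm (2008).
\bibitem{ST} Q. Shafi and C. Tschanz: \emph{From logarithmic Hilbert schemes to degenerations of hyperk\"ahler varieties}. Preprint (2025).
\bibitem{Ter} C.-L. Terng: \emph{Natural vector bundles and natural differential operators}. Amer. J. Math. \textbf{100} (1978).
\bibitem{Voi} C. Voisin: \emph{Segre classes of tautological bundles on Hilbert schemes of surfaces}. Algebr. Geom. \textbf{6} (2019).
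\end{thebibliography}
\end{document}
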